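\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}

\title{Tensor Envelopes of Taylor Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

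\begin{abstract}
We determine the idempotent varieties of algebras for which Knop's tensor envelope gives rise to an abelian tensor category. In characteristic zero and for every degree function, the semisimplified envelope is pre-Tannakian if and only if the variety is Taylor. Thus Knop's Mal'cev hypothesis can be weakened exactly to the condition that separates tractable from NP-complete constraint satisfaction problems. Furthermore, the envelope of a Taylor variety embeds faithfully in an abelian tensor category. For the trivial degree function, we settle the semisimplicity question for every finite algebra and in every characteristic. Finally, we give some examples, including a converse to Snowden's linearization theorem for matrices over finite semirings.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Knop's tensor envelopes \cite{Knop} are among the main sources of symmetric tensor categories that do not come from supergroups. The construction linearizes the calculus of relations in a regular category, twisting composition by a \emph{degree function}. The result is rigid, but usually not abelian. Knop proved that in characteristic zero its quotient by negligible morphisms is semisimple, provided that the regular category is exact and \emph{Mal'cev} \cite[Theorem 6.1]{Knop}. Some hypothesis is needed, since the conclusion fails for finite sets \cite{SnCantor}. As far as we know, the boundary between these two cases has remained open; see \cite{SnRegular} for a recent account. In a similar vein, Snowden points out that it is unclear how to obtain pre-Tannakian categories from general linearized categories, and singles out relations between finite sets as a case of interest \cite[\S1.3]{SnFast}.

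In this paper we locate the boundary for the finite algebras of an arbitrary idempotent variety. Our main result, \cref{thm:main}, says that for every degree function the conclusion of Knop's theorem holds precisely when the variety is \emph{Taylor}. In that case the envelope also embeds faithfully in an abelian tensor category, and otherwise it has no tensor functor to one at all. The Taylor condition is much weaker than the Mal'cev condition: it holds for semilattices, lattices and all commutative idempotent magmas. It is also the dividing line in the dichotomy theorem of Bulatov and Zhuk for constraint satisfaction \cite{Bulatov,Zhuk}. For the trivial degree function, \cref{thm:trivial} removes both idempotence and the assumption on the characteristic. Along the way, \cref{cor:finite} answers Snowden's question in characteristic zero for rigid categories with finite hom-sets.

The calculus of relations gives an instance of the passage between \emph{fibrewise} and \emph{global} monoidal structures over a cartesian base, as developed by Moeller and Vasilakopoulou \cite{MV} following Shulman \cite{Shulman}. Relations are multiplied fibrewise by intersection and globally by cartesian product. The trace of the $n$th power of a relation is computed from its $n$th global power, which carries a cyclic symmetry. The fixed points of this symmetry see only the fibrewise power, which is the relation itself. Semisimplicity therefore comes down to comparing an algebra with the fixed points of a cyclic group acting on it. The cyclic terms of Barto and Kozik \cite{BK} produce such fixed points, and we control their degree by a Jordan--H\"older theorem and a congruence in the style of Smith theory.

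The closest earlier argument is that of Harman and Snowden \cite{HS}, who prove vanishing of nilpotent traces by reduction modulo primes. Criteria in terms of traces of powers appear in \cite{KOK,Meir}, and for finite monoids they go back to McAlister \cite{McAlister}. For exact Mal'cev categories, Flake and Gruber \cite{FG} construct an abelian embedding that is also full; we claim only faithfulness. We also stress that \cref{thm:main} does not classify all regular categories, and that it is false for nontrivial degree functions without idempotence, see \cref{sec:nand}.

\subsection*{Outline of the paper}

In \cref{sec:prelim} we recall what we need about tensor categories and varieties. \Cref{sec:envelopes} describes tensor envelopes through their two monoidal structures, gives a trace criterion, and treats the trivial degree function. In \cref{sec:factors} we develop composition factors for idempotent algebras, and in \cref{sec:dichotomy} we prove the main theorem. \Cref{sec:examples} collects examples, and \cref{sec:appendix} spells out a relative form of the envelope.

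\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is an algebraically closed field.

\subsection{Tensor categories and traces}

A \define{linear tensor category} is an essentially small $k$-linear rigid symmetric monoidal category with finite-dimensional hom-spaces and $\End(\one)=k$. It need not be additive. A \define{tensor functor} is a $k$-linear symmetric monoidal functor. An \define{abelian tensor category} is a $k$-linear abelian rigid symmetric monoidal category in which $\End(\one)$ is a field. It is \define{pre-Tannakian} if it is also a linear tensor category and its objects have finite length.

A morphism $f\colon X\to Y$ of a linear tensor category $\C$ is \define{negligible} if $\tr(gf)=0$ for all $g\colon Y\to X$. We write $\overline{\C}$ for the additive Karoubi envelope of the quotient of $\C$ by its negligible morphisms. The following is standard, see \cite{AK}.

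\begin{prop}\label{prop:admissible}
For a linear tensor category $\C$, the following are equivalent.
\begin{enumerate}[(1)]
\item Every nilpotent endomorphism in $\C$ has trace zero.
\item $\overline\C$ is a semisimple pre-Tannakian category.
\item $\C$ has a tensor functor to an abelian tensor category.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1). The diagonal blocks of an element of the radical of $\End(\bigoplus X_i)$ lie in the radicals of the $\End(X_i)$, so the element has trace zero. Since the radical is an ideal, it consists of negligible morphisms. Modulo these, all endomorphism algebras in the additive envelope are therefore semisimple, and (2) follows by \cite[\S2.4]{SnFast}. Clearly (2) implies (3). Finally, traces in an abelian tensor category are additive in short exact sequences \cite[Lemme 3.5]{Deligne}, so they vanish on nilpotent endomorphisms. Hence (3) implies (1).
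\end{proof}

We call $\C$ \define{admissible} when these conditions hold.

\subsection{Varieties and cyclic terms}

We use the language of universal algebra \cite{BS}. All algebras below are finite, and $\V(A)$ is the variety generated by $A$. A variety is \define{idempotent} if $f(x,\dots,x)=x$ for all its operations, that is, if every singleton is a subalgebra. An idempotent variety is \define{Taylor} if it contains no two-element algebra all of whose operations are projections \cite{Taylor}. A term $c$ of arity $N\geq2$ is \define{cyclic} for $A$ if $c(x_1,\dots,x_N)=c(x_2,\dots,x_N,x_1)$ holds in $A$.

\begin{thm}[Barto--Kozik \cite{BK}]\label{thm:BK}
A finite algebra $A$ in an idempotent Taylor variety has a cyclic term of arity $N$ for every prime $N>|A|$.
\end{thm}

A \define{relation} is a subalgebra $R\leq Y\times X$. Its \define{fibres} are the sets $R(y)=\{x:(y,x)\in R\}$, which are subalgebras in the idempotent case. It is \define{subdirect} if both projections are surjective, and \define{linked} if moreover it is connected as a bipartite graph.

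We regard $R\leq X\times X$ as a directed graph and write $R^{\circ n}$ for its $n$-fold composite. Its \define{closed walks} of length $n$ form the subalgebra
\[
W_n(R)=\{(x_i)_{i\in\mathbb Z/n}\in X^n : (x_i,x_{i+1})\in R\text{ for all }i\}.
\]
The elements of $W_1(R)$ are the \define{loops} of $R$.

\begin{lem}\label{lem:loop}
If $X$ has a cyclic term $c$ of arity $N$, then $W_N(R)$ is empty if and only if $W_1(R)$ is empty.
\end{lem}

\begin{proof}
A loop gives a constant closed walk. Conversely, applying $c$ to the $N$ edges of a closed walk $(x_i)$ shows that $c(x_1,\dots,x_N)$ is a loop.
\end{proof}

\section{Tensor envelopes}\label{sec:envelopes}

\subsection{Fibrewise and global products of relations}

Let $\X$ be the category of finite algebras in a variety $\V$. Subalgebras and inverse images form an indexed category $\Sub\colon\X^{\mathrm{op}}\to\mathsf{Cat}$. Its fibres are symmetric monoidal under intersection, and reindexing preserves this structure. Since $\X$ is cartesian, \cite[Theorem 4.2]{MV} makes $\Sub$ a symmetric lax monoidal functor, so that the pairs $(X,R)$ form a symmetric monoidal category fibred over $\X$. The global product $\boxtimes$ and the fibrewise product determine each other by
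\begin{equation}\label{eq:global}
R\boxtimes Q=\pr_1^*R\cap\pr_2^*Q=R\times Q,\qquad R\cap R'=\Delta^*(R\boxtimes R').
\end{equation}

A \define{degree function} assigns a scalar $\delta(e)\in k$ to each surjection $e$ of nonempty algebras in $\X$. It is required to be $1$ on isomorphisms, multiplicative under composition, and invariant under pullback along homomorphisms with nonempty domain. We put $\delta(X)=\delta(X\to1)$ and $\delta(\emptyset)=0$. The \define{trivial} degree function is $\delta=1$.

\begin{defi}[Knop \cite{Knop}]
The \define{tensor envelope} $\T(\V,\delta)$ has the nonempty algebras of $\X$ as objects. The morphisms $X\to Y$ have a basis $[R]$ indexed by the nonempty relations $R\leq X\times Y$, and $[\emptyset]=0$. The tensor product is induced by $\boxtimes$, and composition is
\[
[Q][R]=\delta(R\times_YQ\to Q\circ R)\,[Q\circ R],
\]
which is read as $0$ when $Q\circ R$ is empty.
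\end{defi}

Knop shows that this is a linear tensor category in which every object is self-dual by way of its diagonal. In particular $\tr[R]=\delta(W_1(R))$.

\begin{prop}\label{prop:trace}
Let $R\leq X\times X$ and $n\geq1$. Then $\tr([R]^n)=\delta(W_n(R))$. The algebra $W_n(R)$ is stable under the cyclic shift $\sigma$, and its fixed subalgebra is the diagonal copy of $W_1(R)$.
\end{prop}

\begin{proof}
Let $P_n\leq X^{n+1}$ be the algebra of all walks of length $n$, which we may assume nonempty. By induction $[R]^n=\delta(P_n\to R^{\circ n})[R^{\circ n}]$. The surjection $W_n(R)\to W_1(R^{\circ n})$ is a pullback of $P_n\to R^{\circ n}$, which gives the trace formula.

Next, $W_n(R)=g_n^*(R^{\boxtimes n})$, where $g_n\colon X^n\to(X\times X)^n$ sends $(x_i)$ to $((x_i,x_{i+1}))$. The global power is symmetric and $g_n$ commutes with the shift, so $W_n(R)$ is stable. Since $g_n\Delta=\Delta g_1$, formula \eqref{eq:global} gives $\Delta^*W_n(R)=g_1^*(R\cap\dots\cap R)=W_1(R)$.
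\end{proof}

\subsection{A criterion on a spanning set}

Write $x=x_s+x_{\mathrm{nil}}$ for the Jordan decomposition in a finite-dimensional algebra. Although $x_{\mathrm{nil}}$ does not depend linearly on $x$, its trace does.

\begin{prop}\label{prop:span}
A linear tensor category is admissible if and only if each $\End(X)$ is spanned by elements $x$ with $\tr(x)=\tr(x_s)$.
\end{prop}

\begin{proof}
Necessity is clear. Let $\chi_1,\dots,\chi_r$ be the characters of the simple $\End(X)$-modules, and choose primitive idempotents $e_j$ with $\chi_i(e_j)=\delta_{ij}$. Put $\tau=\sum_i\tr(e_i)\chi_i$. Every idempotent is a sum of conjugates of the $e_j$, so $\tau$ and $\tr$ agree on idempotents, and hence on every $x_s$. Moreover $\tau$ vanishes on nilpotent elements. Therefore $\tr(x_{\mathrm{nil}})=\tr(x)-\tau(x)$ is linear in $x$, and it vanishes identically once it vanishes on a spanning set.
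\end{proof}

\begin{lem}\label{lem:progression}
Let $\operatorname{char}k=0$. Suppose that there are $m\geq1$ and $b,\lambda\in k$ with $\tr(x^n)=b\lambda^n$ for all positive $n\equiv1\pmod m$. Then $\tr(x)=\tr(x_s)$.
\end{lem}

\begin{proof}
Write $x_s=\sum\mu e_\mu$ in terms of spectral idempotents. For large $n$, the binomial theorem gives $\tr(x^n)=\sum_{\mu\neq0}p_\mu(n)\mu^n$, where $p_\mu$ is a polynomial with $p_\mu(0)=\tr(e_\mu)$. Put $n=1+jm$. The sequences $j^i\eta^j$ with $\eta\ne0$ are linearly independent on large $j$. Hence the polynomial $\sum_{\mu^m=\eta}\mu\,p_\mu(1+jm)$ in $j$ is the constant $b\lambda$ if $\eta=\lambda^m$, and is zero otherwise. Evaluating at $j=-1/m$ and summing over $\eta\neq0$ gives $\tr(x_s)=b\lambda=\tr(x)$.
\end{proof}

Suppose that $x^{2m}=x^m$ with $m\geq1$. The element $x^{m+1}$ does not depend on the choice of $m$, and we denote it by $x^{\omega+1}$. It is a root of $y^{m+1}-y$, and $x-x^{m+1}$ is nilpotent. In characteristic zero we therefore have $x_s=x^{\omega+1}$.

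Now let $\E$ be an essentially small rigid symmetric monoidal category with finite hom-sets, and let $\chi\colon\End_\E(\one)\to k$ be a homomorphism of multiplicative monoids. Write $k_\chi[\E]$ for the linearization of $\E$ modulo the relations $[a\cdot f]=\chi(a)[f]$, where $a\in\End_\E(\one)$. \Cref{prop:span} gives the following at once.

\begin{cor}\label{cor:finite}
In characteristic zero, $k_\chi[\E]$ is admissible if and only if $\chi(\tr f)=\chi(\tr f^{\omega+1})$ for every endomorphism $f$ in $\E$.
\end{cor}

\subsection{The trivial degree function}

When $\delta=1$, the trace of $[R]^n$ is $1$ or $0$ according to whether $R$ has a closed walk of length $n$.

\begin{thm}\label{thm:trivial}
Let $A$ be a nonempty finite algebra, not necessarily idempotent.
\begin{enumerate}[(1)]
\item In characteristic $p>0$, the category $\T(\V(A),1)$ is admissible if and only if $A$ has a cyclic term of arity $p$.
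\item In characteristic zero, it is admissible if and only if $A$ has cyclic terms of all sufficiently large prime arities.
\end{enumerate}
\end{thm}

\begin{proof}
Recall that finitely generated free algebras in $\V(A)$ are finite, and that a cyclic term for $A$ is cyclic throughout $\V(A)$.

(1) Suppose there is a cyclic term of arity $p$, and let $x=[R]$. The eigenvalues of $x$ are zero or roots of unity, so $x_s=x^{p^j}$ for a suitable $j$. Applying \cref{lem:loop} to $R^{\circ p^{j-1}},\dots,R$ gives $\tr(x^{p^j})=\tr(x)$, and \cref{prop:span} applies. Conversely, let $x$ be the graph of the automorphism that cyclically permutes the generators of the free algebra on $p$ generators. Then $(x-1)^p=0$, so admissibility gives $\tr(x)=\tr(1)=1$. The automorphism thus has a fixed point, which is a cyclic term.

(2) Given $x=[R]$ with $x^{2m}=x^m$, Dirichlet's theorem provides large primes $N\equiv1\pmod m$. For these $x_s=x^N$, so sufficiency follows from \cref{lem:loop} and \cref{prop:span}.

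Conversely, let $R$ be the relation on the free algebra on $x,y,z$ generated by the six pairs of distinct generators. It has closed walks of every length at least $2$. Thus $\tr([R]^{\omega+1})=1$, and admissibility forces $R$ to have a loop. This loop is a Siggers term \cite{Siggers}, that is, a term with
\[
s(x,y,x,z,y,z)=s(y,x,z,x,z,y).
\]
We finish by the usual passage to a core. Choose a unary term operation $u$ of $A$ with smallest image $B$. Replacing it by a power, we may assume $uu=u$. The operations $ut|_B$, for term operations $t$, form a clone on $B$ whose unary members are permutations. Composing $us|_B$ with the inverse of its diagonal gives an idempotent Siggers operation in this clone. No projection satisfies the Siggers identity, so by \cref{thm:BK} the clone has a cyclic operation $c$ of each prime arity $N>|B|$. Then $c(ux_1,\dots,ux_N)$ is a cyclic term operation of $A$.
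\end{proof}

\section{Composition factors of idempotent algebras}\label{sec:factors}

For a general degree function, we must compare the degrees of $W_N(R)$ and $W_1(R)$, and not just their emptiness. In this section $\V$ is idempotent and all algebras are nonempty. Pulling back to a singleton shows that
\begin{equation}\label{eq:fibre}
\delta(e)=\delta(F)\quad\text{and}\quad\delta(X)=\delta(Z)\,\delta(F)
\end{equation}
for every fibre $F$ of a surjection $e\colon X\to Z$.

A \define{pointed algebra} is an algebra with a chosen element, always written $a$. Subalgebras, products and homomorphisms of pointed algebras are pointed in the evident way. The \define{kernel} of a pointed homomorphism is its fibre over $a$.

\subsection{Germs}

A nonempty subalgebra $B\leq X$ is a \define{degeneration} of $X$ if both $B$ and $X$ occur as fibres of one relation $R\leq Y\times X$. It is \define{large} in $X$ if it is reached from $X$ by a finite chain of degenerations. Applying \eqref{eq:fibre} to $R\to\pr_1R$ shows that $\delta(B)=\delta(X)$ whenever $B$ is large in $X$.

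Let $B$ be large in $X$. Taking inverse and direct images of the relations along the chain, we see that
\begin{enumerate}[(a)]
\item for any $f\colon W\to X$, the subalgebra $f^{-1}B$ is large in $W$ if it is nonempty;
\item for any surjection $f\colon X\to Z$, the subalgebra $f(B)$ is large in $Z$.
\end{enumerate}
By (a), a nonempty intersection of two large subalgebras is large. So a pointed algebra $X$ has a smallest large subalgebra $X^\circ$ containing $a$, which we call its \define{germ}. We say that $X$ is \define{irreducible} if $X^\circ=X$. Irreducibility is used in the following form:
\begin{equation}\label{eq:irr}
\parbox{0.8\textwidth}{if some fibre of $R\leq Y\times X$ equals $X$, then every fibre containing $a$ equals $X$.}
\end{equation}

\begin{lem}\label{lem:germ}
Let $X$ and $Y$ be pointed algebras.
\begin{enumerate}[(1)]
\item $X^\circ$ is irreducible.
\item A pointed homomorphism $f\colon X\to Y$ satisfies $f(X^\circ)\subseteq Y^\circ$, with equality if $f$ is surjective.
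\item If $X^\circ\subseteq B\leq X$, then $B^\circ=X^\circ$.
\item If $X$ and $Y$ are irreducible, so is $Y\times X$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because largeness is transitive, and (2) follows from (a) and (b). For (3), apply (2) to the inclusions $X^\circ\subseteq B\subseteq X$. For (4), the relation $(Y\times X)^\circ$ contains $\{a\}\times X$ and $Y\times\{a\}$ by (2), so it is everything by \eqref{eq:irr}.
\end{proof}

The next proof adapts the familiar construction of a central relation from a linked one, as in \cite{Zhuk}.

\begin{lem}\label{lem:linked}
Let $X$ and $Y$ be irreducible, and let $R\leq Y\times X$ be linked and contain $(a,a)$. Then $R=Y\times X$.
\end{lem}

\begin{proof}
We first claim that if any two elements of $X$ lie in a common fibre of a relation $Q\leq Z\times X$, then some fibre of $Q$ is $X$. Let $Q_j\leq X^j$ consist of the tuples that lie in a common fibre. Then $Q_2=X^2$. Suppose $Q_j=X^j$ with $j\geq2$, and regard $Q_{j+1}$ as a relation in $X^j\times X$. Its fibre over $(a,\dots,a)$ is $X$. Its fibre over any $(a,x_2,\dots,x_j)$ contains $a$, so it is $X$ by \eqref{eq:irr}. Since $Q_{j+1}$ is invariant under permutations, every fibre now contains $a$, and so $Q_{j+1}=X^{j+1}$. Taking $j\geq|X|$ proves the claim.

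Let $T\leq X\times X$ consist of the pairs lying in a common fibre of $R$. It is reflexive and symmetric, and $T^{\circ i}=X\times X$ for large $i$ because $R$ is linked. Suppose $T^{\circ 2i}=X\times X$. By the claim, some fibre of $T^{\circ i}$ is $X$, so $T^{\circ i}(a)=X$ by \eqref{eq:irr}. By symmetry every fibre contains $a$, and hence $T^{\circ i}=X\times X$. Descending from a power of $2$, we obtain $T=X\times X$.

The claim now shows that some fibre of $R$ is $X$, so every fibre containing $a$ is $X$. The same argument with $X$ and $Y$ exchanged gives $Y\times\{a\}\subseteq R$. Thus every fibre contains $a$.
\end{proof}

An \define{atom} is an irreducible pointed algebra that is simple and has at least two elements.

\begin{cor}\label{cor:alternative}
Let $Y$ be irreducible and let $S$ be an atom. A subdirect pointed relation $R\leq Y\times S$ is either the graph of a homomorphism $Y\to S$ or all of $Y\times S$.
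\end{cor}

\begin{proof}
The transitive closure of the relation $T$ above is a congruence on $S$. If it is equality, then $R$ is a graph. Otherwise $R$ is linked.
\end{proof}

\subsection{A Jordan--H\"older theorem}

Let $M$ be the free commutative monoid on the isomorphism classes of atoms. We regard it as a submonoid of the corresponding free abelian group, and write $\nu_S$ for the coefficient of $[S]$ in $\nu\in M$.

\begin{prop}\label{prop:JH}
There is an isomorphism invariant $\nu(X)\in M$ of pointed algebras such that $\nu(X)=\nu(X^\circ)$, $\nu(S)=[S]$ for every atom $S$, and
\begin{equation}\label{eq:additive}
\nu(X)=\nu(Z)+\nu(K)
\end{equation}
for every pointed surjection $X\to Z$ with kernel $K$. Every degree function satisfies
\begin{equation}\label{eq:degree}
\delta(X)=\prod_S\delta(S)^{\nu_S(X)},\qquad\text{where }0^0=1.
\end{equation}
\end{prop}

\begin{proof}
We define $\nu$ and prove \eqref{eq:additive} by induction on $|X|$, starting with $\nu(1)=0$. If $X$ is not irreducible, put $\nu(X)=\nu(X^\circ)$. If $X$ is irreducible with $|X|\geq2$, choose a maximal proper congruence. The quotient $S$ is an atom by \cref{lem:germ}(2). Let $L$ be the kernel of $X\to S$, and put $\nu(X)=[S]+\nu(L)$.

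This does not depend on the choice. Indeed, let $S'$ and $L'$ come from a different maximal congruence. The image of $X$ in $S\times S'$ is not the graph of a map $S\to S'$, so it is everything by \cref{cor:alternative}. Thus $L\to S'$ and $L'\to S$ are surjective, both with kernel $L\cap L'$. By induction, both choices give $[S]+[S']+\nu(L\cap L')$.

Now let $f\colon X\to Z$ be a pointed surjection with kernel $K$, where we may assume $|Z|\geq2$. If $X$ is not irreducible, then $f$ restricts to a surjection $X^\circ\to Z^\circ$. Its kernel $K\cap X^\circ$ has germ $K^\circ$ by \cref{lem:germ}, so \eqref{eq:additive} follows by induction. If $X$ is irreducible, then so is $Z$. Choose a surjection from $Z$ onto an atom $S$, with kernel $L$. Then
\[
\nu(X)=[S]+\nu(f^{-1}L)=[S]+\nu(L)+\nu(K)=\nu(Z)+\nu(K),
\]
where the middle equality holds by induction.

Finally, \eqref{eq:degree} follows from the recursive definition, using $\delta(X)=\delta(X^\circ)$ and \eqref{eq:fibre}.
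\end{proof}

\subsection{Relations with cyclic symmetry}

For a prime $N$ and an integer $q$ prime to it, let $\ord_N(q)$ be the multiplicative order of $q$ modulo $N$. The next proposition is the main step of the paper. Near the end of its proof we use a direct form of the fact that finite abelian Taylor algebras are affine \cite{HM}.

\begin{prop}\label{prop:smith}
Let $X$ be a pointed algebra with a cyclic term $c$ of prime arity $N>|X|$. Let $W\leq X^N$ be stable under the cyclic shift $\sigma$ and contain $(a,\dots,a)$. Then for every atom $S$ with $|S|<N$,
\[
\nu_S(W)\equiv\nu_S(W^\sigma)\pmod{\ord_N(|S|)}.
\]
\end{prop}

\begin{proof}
We argue by induction on $|X|$, the case $|X|=1$ being trivial.

\emph{Reduction to an atom.} All coordinate projections of $W$ have the same image, and by induction we may assume that it is $X$. If $X$ is not irreducible, replace $W$ by $W\cap(X^\circ)^N$. By \cref{lem:germ} this changes neither the germ of $W$ nor that of $W^\sigma$, so the induction hypothesis applies.

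Suppose that $X$ has a nontrivial proper congruence $\theta$, and let $K$ be the class of $a$. The surjection of $W$ onto its image $\overline W\leq(X/\theta)^N$ has kernel $W\cap K^N$. The induced map $W^\sigma\to\overline W{}^\sigma$ is also surjective. Indeed, if $w\in W$ has constant image, then $c(w,\sigma w,\dots,\sigma^{N-1}w)$ is a constant tuple in $W$ with the same image. Its kernel is $(W\cap K^N)^\sigma$. The assertion now follows from \eqref{eq:additive} and the induction hypothesis for $X/\theta$ and $K$.

We may therefore assume that $X$ is an atom and that $W$ projects onto each coordinate.

\emph{The structure of $W$.} Powers of $X$ are irreducible by \cref{lem:germ}(4). So if $J$ is a set of coordinates with $\pr_JW=X^J$ and $i\notin J$, \cref{cor:alternative} gives an alternative:
\begin{equation}\label{eq:alt}
\text{either }\pr_{J\cup\{i\}}W=X^{J\cup\{i\}},\text{ or }x_i\text{ is a function of }(x_j)_{j\in J}\text{ on }W.
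\end{equation}
Taking $J$ maximal with $\pr_JW=X^J$, we find that $W\cong X^\rho$ with $\rho=|J|$. Hence $\nu(W)=\rho[X]$.

Identify $W^\sigma$ with a subalgebra $B\leq X$ containing $a$. We claim that $B$ is $\{a\}$ or $X$. This is clear if $W=X^N$. Otherwise, choose a minimal set $C$ of coordinates with $\pr_CW\neq X^C$. Then $|C|\geq2$, and by \eqref{eq:alt} each coordinate in $C$ is a function of the others.

Suppose first that $C=\{i,i+d\}$. By stability under the shift, there is a permutation $\varphi$ of $X$ with $x_{h+d}=\varphi(x_h)$ for all $h$ and all $x\in W$. Thus $\varphi^N=1$, and so $\varphi=1$ because $N>|X|$ is prime. Hence $W$ is the diagonal and $B=X$.

Suppose next that $|C|\geq3$. Setting all but three coordinates of $C$ equal to $a$, we obtain the graph of a homomorphism $X\times X\to X$ that sends $(a,a)$ to $a$ and is bijective in each variable. Composing with an automorphism in each variable, we get a cancellative operation $+$ with two-sided unit $a$, which is still a homomorphism $X\times X\to X$. Put $\gamma(x)=c(x,a,\dots,a)$. Since $c$ is cyclic, $x$ may be put in any position here. Since $c$ commutes with $+$, we have
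\begin{gather*}
\gamma x+\gamma y=c(x,y,a,\dots,a)=\gamma y+\gamma x,\\
(\gamma x+\gamma y)+\gamma z=c(x,y,z,a,\dots,a)=\gamma x+(\gamma y+\gamma z).
\end{gather*}
Likewise $x=c(x,\dots,x)$ is a sum of $N$ copies of $\gamma x$, so $\gamma$ is injective and hence bijective. It follows that $(X,+)$ is an abelian group on which all operations of $X$ are additive. We have $\gamma B=B$, so the first displayed line shows that $B$ is a subgroup. Its cosets form a congruence, and since $X$ is simple the claim follows.

\emph{Counting.} We now have $W^\sigma\cong X^\varepsilon$ with $\varepsilon\in\{0,1\}$. Every orbit of $\sigma$ has $1$ or $N$ elements, so $|X|^\rho\equiv|X|^\varepsilon\pmod N$. Thus $\ord_N(|X|)$ divides $\rho-\varepsilon$. This is the assertion for $S\cong X$, and for any other atom both sides vanish.
\end{proof}

\section{The Taylor dichotomy}\label{sec:dichotomy}

We first compute the degrees of closed walks along an arithmetic progression.

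\begin{prop}\label{prop:walks}
Let $\V$ be an idempotent Taylor variety with a degree function $\delta$, and let $R\leq X\times X$. There are $m\geq1$ and $b,\lambda\in k$ such that, for all positive $n\equiv1\pmod m$,
\[
\delta(W_n(R))=b\lambda^n,
\]
and $W_n(R)$ is empty if and only if $W_1(R)$ is empty.
\end{prop}

\begin{proof}
The elements of $X$ that both begin and end arbitrarily long walks form a subalgebra. It contains every closed walk, and the restriction of $R$ to it is subdirect. If this subalgebra is empty there is nothing to prove, so we may assume that $R$ is subdirect.

Write $W_n=W_n(R)$. Choose $m$ such that $E=R^{\circ m}$ satisfies $E\circ E=E$, and put $Q=R^{\circ(m+1)}$. Then $R^{\circ n}=Q$ for all $n>1$ with $n\equiv1\pmod m$. There are arbitrarily large primes $N\equiv1\pmod m$, so by \cref{thm:BK} and \cref{lem:loop}, $Q$ has a loop if and only if $R$ does. This proves the assertion about emptiness. If there is no loop, take $b=0$. Otherwise, use a loop $a$ of $R$ as base point throughout.

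\emph{Step 1: a formula for $\nu(W_n)$.} Put $\ell=\nu(R(a))$, and let $P_n$ be the algebra of walks of length $n$. Deleting the last vertex is a surjection $P_n\to P_{n-1}$ with kernel $R(a)$, so $\nu(P_n)=\nu(X)+n\ell$. Similarly $\nu(R^{\circ n})=\nu(X)+\nu(R^{\circ n}(a))$. The surjections $P_n\to R^{\circ n}$ and $W_n\to W_1(R^{\circ n})$ have the same kernel, namely the walks from $a$ to $a$. Hence
\begin{equation}\label{eq:walks}
\nu(W_n)=n\ell+\kappa(R^{\circ n}),\qquad\text{where }\kappa(D)=\nu(W_1(D))-\nu(D(a)).
\end{equation}

\emph{Step 2: $\kappa(Q)=\kappa(R)$.} Fix an atom $S$, and let $N\equiv1\pmod m$ be a prime larger than $|X|$ and $|S|$. By \cref{prop:trace} and \cref{prop:smith}, the integer $\ord_N(|S|)$ divides
\[
\nu_S(W_N)-\nu_S(W_1)=(N-1)\ell_S+\kappa_S(Q)-\kappa_S(R).
\]
It also divides $N-1$, so it divides $\kappa_S(Q)-\kappa_S(R)$. This difference does not depend on $N$, whereas $\ord_N(|S|)\geq\log_{|S|}N$ is unbounded. So the difference is zero.

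\emph{Step 3: $\kappa(Q)\in M$.} This is needed because $\delta$ may take the value $0$. Put $P=E(a)$ and $F=\{x\in P:(x,a)\in E\}$. As $a$ is a loop, the sets $R^{\circ j}(a)$ increase with $j$. They agree for $j=m$ and $j=2m$, so $Q(a)=P$.

Both projections $E\cap(P\times P)\to P$ are surjective: the first because $E$ is subdirect and transitive, and the second because $P=E(a)$. Their kernels are $P$ and $F$, so $\nu(F)=\nu(P)$.

Since $E\circ Q\circ E=Q$ and $(a,a)\in Q$, we have $F\subseteq W_1(Q)$. Since $Q^{\circ m}=E$, the relation $E$ is reflexive on $W_1(Q)$. Hence $E\cap E^{-1}$ restricts to a congruence on $W_1(Q)$, in which the class of $a$ is $F$. By \eqref{eq:additive}, the element $\kappa(Q)=\nu(W_1(Q))-\nu(F)$ is the value of $\nu$ on the quotient, so it lies in $M$.

We have shown that $\nu(W_n)=n\ell+\kappa(Q)$ for all positive $n\equiv1\pmod m$, including $n=1$, with $\ell,\kappa(Q)\in M$. Now apply \eqref{eq:degree}.
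\end{proof}

\begin{thm}\label{thm:main}
Let $\operatorname{char}k=0$, let $\V$ be an idempotent variety, and let $\delta$ be any degree function on its finite algebras. The following are equivalent.
\begin{enumerate}[(1)]
\item $\V$ is Taylor.
\item $\overline{\T(\V,\delta)}$ is a semisimple pre-Tannakian category.
\item $\T(\V,\delta)$ has a tensor functor to an abelian tensor category.
\item $\T(\V,\delta)$ has a faithful tensor functor to an abelian tensor category.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (2) and (3) are equivalent by \cref{prop:admissible}, and (4) implies (3).

$(1)\Rightarrow(2)$. By \cref{prop:trace}, \cref{prop:walks} and \cref{lem:progression}, every basis element $x=[R]$ of $\End(X)$ satisfies $\tr(x)=\tr(x_s)$. Now apply \cref{prop:span}.

$(2)\Rightarrow(1)$. Suppose that $\V$ contains a two-element algebra whose operations are projections. Then it contains every finite set equipped with the same projections, and all maps between these are homomorphisms. Each nonempty such $X$ is a fibre of a surjection whose other fibre is a point, so $\delta(X)=1$ by \eqref{eq:fibre}. Take $|X|=3$ and let $R$ be the relation $x\neq y$. Then $R^{\circ n}=X\times X$ for $n\geq2$, so $[R]-[R]^2$ has square zero and trace $-1$. This contradicts (2).

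$(1)\Rightarrow(4)$. For a nonempty algebra $B$, let $\T_B$ be the relative envelope of \cref{sec:appendix}. Its endomorphisms of $X$ are spanned by the relations $R\leq B\times X\times X$ that project onto $B$. Apply \cref{prop:walks} to all the fibres $R_z\leq X\times X$ with $z\in B$, using a common $m$. By \eqref{eq:relative}, the sequence $\tr([R]^n)$ then satisfies the hypothesis of \cref{lem:progression}. So $\T_B$ is admissible.

Let $f=\sum c_R[R]\colon\one\to X$ be a nonzero morphism of $\T(\V,\delta)$, and choose $R_0\leq X$ maximal with $c_{R_0}\neq0$. Suppose there is a surjection $g\colon B\to R_0$. Its graph is a morphism $X\to\one$ in $\T_B$. The composite of this morphism with the image of $[R]$ is $1$ if $R\supseteq R_0$, and is $0$ otherwise. Its composite with the image of $f$ is therefore $c_{R_0}$, and so $f$ remains nonzero in $\overline{\T_B}$.

Let $I$ be the set of finite sets of isomorphism classes of nonempty finite algebras in $\V$. For $i\in I$, let $B_i$ be the product of its members. Choose an ultrafilter on $I$ containing the set $\{i:R\in i\}$ for every $R$. The ultraproduct of the categories $\overline{\T_{B_i}}$ is an abelian tensor category, with $\End(\one)$ an ultrapower of $k$. By the previous paragraph, the induced tensor functor from $\T(\V,\delta)$ is injective on morphisms out of $\one$. By rigidity it is faithful.
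\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Constraint satisfaction}

Let $A$ be the algebra of polymorphisms of a finite relational structure with finitely many relations. By \cite{Bulatov,Zhuk}, its constraint satisfaction problem is solvable in polynomial time if $A$ has cyclic terms of all large prime arities, and is NP-complete otherwise. By \cref{thm:trivial}, the tractable side of this dichotomy consists exactly of the structures for which $\overline{\T(\V(A),1)}$ is pre-Tannakian in characteristic zero.

For example, the semilattice $(\{0,1\},\wedge)$ belongs to Horn satisfiability. It has cyclic terms of all arities, so it gives a semisimple pre-Tannakian category in every characteristic. The two-element majority algebra belongs to $2$-satisfiability. It has cyclic terms of all odd arities, but no binary one, since its term operations commute with negation. It therefore gives such a category exactly when $\operatorname{char}k\neq2$. Neither variety is Mal'cev, as both algebras preserve the order relation.

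In characteristic zero, the category $\overline{\T(\V(A),1)}$ has superexponential growth for every idempotent Taylor algebra $A$ with $|A|\geq2$. Indeed, $A$ is an \'etale algebra of dimension $1$ in it, and each element of $A$ splits off a factor $\one$. Removing two such factors leaves an \'etale algebra $U$ of dimension $-1$. By \cite[Proposition 8.3]{Deligne}, $U$ is the image of the generator of $\underline{\mathrm{Rep}}(S_{-1})$. Thus $U^{\otimes n}$ has a summand of dimension $(-1)^jj!\neq0$ for each partition of $\{1,\dots,n\}$ into $j$ blocks.

\subsection{A family of degree functions}

Here and in the next example we use a consequence of J\'onsson's lemma and congruence distributivity \cite{BS}. If $A$ has a majority term and all its nontrivial subalgebras are simple, then the finite members of $\V(A)$ are subalgebras of powers of $A$, and surjections between them are coordinate projections up to isomorphism.

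Let $A=\{0,1,2\}$ carry all idempotent operations that preserve $\{(0,0),(0,1),(1,1)\}$. The subalgebras of powers of $A$ are the relations that are primitive positive definable from this one and the singletons. Up to isomorphism they are the algebras $A^d\times L$, with $L$ a sublattice of a power of $\{0,1\}$. The fibres of a projection $A^d\times L\to A^{d'}\times L'$ have the form $A^{d-d'}\times L''$. Hence $\delta(A^d\times L)=t^d$ defines a degree function for every $t\in k$. The variety is Taylor but not Mal'cev, and \cref{thm:main} applies for every $t$.

\subsection{The role of idempotence}\label{sec:nand}

Let $A=\{0,1\}$ carry all operations that preserve $\{0\}$ and $R=\{(0,0),(0,1),(1,0)\}$. It has a majority term, and hence cyclic terms of all odd arities, but it is not idempotent. The finite members of $\V(A)$ are the algebras $I(G)$ of independent sets of finite simple graphs $G$. Every surjection is the restriction $I(G)\to I(G')$ to an induced subgraph, and we give it degree $t^{|G|-|G'|}$.

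Each coordinate of a homomorphism $I(H)\to I(G')$ is a projection or zero. So the pullback of this surjection is obtained by adjoining $|G|-|G'|$ new vertices to $H$, and we do have a degree function. With $J=[A\times A]$, we find
\[
[R]^2=[R]J=J[R]=J^2=tJ,\qquad\tr[R]=1,\qquad\tr J=t.
\]
Thus $[R]-J$ has square zero and trace $1-t$. In characteristic zero, this envelope is therefore admissible for $t=1$ and for no other value.

\subsection{Matrices over finite semirings}

Snowden \cite{SnFast} showed that linearizing the category of matrices over a finite field gives pre-Tannakian categories. Other finite commutative semirings give nothing further.

\begin{prop}
Let $\operatorname{char}k=0$, let $\E$ be the category of matrices over a finite commutative semiring $K$ under the Kronecker product, and let $\chi\colon K\to k$ be a homomorphism of multiplicative monoids. Then $k_\chi[\E]$ is admissible if and only if $\chi$ factors through a semiring homomorphism from $K$ to a finite product of finite fields.
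\end{prop}

\begin{proof}
Over a finite field, a matrix $D$ has the same eigenvalues as $D^{\omega+1}$, and hence the same trace. So sufficiency follows from \cref{cor:finite}.

Conversely, write $x\equiv y$ if $\chi(ux+v)=\chi(uy+v)$ for all $u,v\in K$. This is a semiring congruence through which $\chi$ factors. The matrices $\diag(uD,v)$ and $\diag(uD^{\omega+1},v)$ have the same $(\omega+1)$st power, so \cref{cor:finite} gives $\tr D\equiv\tr D^{\omega+1}$ for every square matrix $D$. For the adjacency matrix of a triangle, this says that $0$ is congruent to a positive integer. Hence $K/{\equiv}$ is a ring. For $1\times1$ matrices it says that $x\equiv x^{\omega+1}$, so this ring is reduced. A finite reduced commutative ring is a product of fields, where we allow the empty product.
\end{proof}

\appendix

\section{Envelopes over a base}\label{sec:appendix}

We describe the categories $\T_B$ used in the proof of \cref{thm:main}. Let $\V$ be idempotent and let $B$ be a nonempty finite algebra in it. The diagonal makes $B$ a cocommutative comonoid in $\T(\V,\delta)$. Its co-Kleisli category is rigid symmetric monoidal and has the same objects. The morphisms $X\to Y$ have a basis indexed by the nonempty relations $R\leq B\times X\times Y$. Composition and tensor product are formed over $B$, so they are fibrewise in the variable $B$.

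If $R$ does not project onto $B$, then neither does its composite or tensor product with any other relation. Such relations therefore span a tensor ideal, and $\T_B$ is the quotient by this ideal. Its unit has endomorphism algebra $k\cdot[B]$, so $\T_B$ is a linear tensor category. The assignment $[R]\mapsto[B\times R]$ defines a tensor functor $\T(\V,\delta)\to\T_B$.

For $R\leq B\times X\times X$, consider the algebra
\[
W=\{(z,w):z\in B,\ w\in W_n(R_z)\}.
\]
As in \cref{prop:trace}, the trace of $[R]^n$ in the co-Kleisli category is $\delta(W\to\pr_1W)\,[\pr_1W]$. Fix $z_0\in B$. By \eqref{eq:fibre}, the trace in $\T_B$ is
\begin{equation}\label{eq:relative}
\tr([R]^n)=
\begin{cases}
\delta(W_n(R_{z_0}))&\text{if }W_n(R_z)\neq\emptyset\text{ for all }z\in B,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\end{document}
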